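\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black, citecolor=black}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the contact big fiber theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the contact big fiber theorem of Sun, Uljarevi\'c and Varolgunes. It covers strong fillings as well as Liouville fillings, and it produces the intersection point of conformal factor one. The argument iterates a single lemma about Floer continuation maps. It needs no Mayer--Vietoris principle, spectral invariants or quasi-states.
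\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A smooth map from a symplectic manifold to $\RR^N$ is called involutive if its components Poisson commute. Entov and Polterovich \cite{EP} discovered that on a closed symplectic manifold such a map always has a fiber that no Hamiltonian diffeomorphism moves off itself. Sun, Uljarevi\'c and Varolgunes \cite{SUV} found a contact counterpart, which they named the contact big fiber theorem. The purpose of this note is to give it a short proof.

In its best known form, the theorem concerns a closed contact manifold $C$ bounding a Liouville domain with non-zero symplectic cohomology. It says that a map $C\to\RR^N$ whose components are Reeb invariant and Jacobi commute has a fiber that cannot be displaced by a contact isotopy. The full statement, Theorem~\ref{t:main} below, also allows non-exact fillings and controls the conformal factor at an intersection point.

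\begin{remark}
We know of three earlier approaches. The original proof combines two theorems of Varolgunes on symplectic cohomology with support: its vanishing for displaceable sets \cite{Va1} and its Mayer--Vietoris property for Poisson commuting sets \cite{Va2}. The Liouville case there uses a further Mayer--Vietoris sequence, with non-compact supports. Uljarevi\'c--Zhang \cite{UZ} and Djordjevi\'c--Uljarevi\'c--Zhang \cite{DUZ} adapt the method of \cite{EP}. They use spectral invariants in contact Hamiltonian Floer homology, together with a triangle inequality, to build a quasi-state and a quasi-measure. Arlove \cite{Ar} builds these objects from spectral selectors on strongly orderable contact manifolds, and reaches the Liouville case through a theorem of Chantraine--Colin--Dimitroglou Rizell \cite{CCD}. The big fiber theorems in \cite{UZ,DUZ,Ar} are stated without the conformal factor. Beyond the Liouville case, their hypotheses differ from those of \cite{SUV}.
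\end{remark}

Our proof works with Floer cohomology truncated above a fixed action level. Any given class dies if we add a large enough constant $T$ to the Hamiltonian. Suppose that all fibers are displaceable. Along a copy of $C$ in the completed filling, we can then write $T=T\rho_1+\dots+T\rho_k$, where the $\rho_j$ commute and have displaceable supports. The key point is the following. If a class dies when we add a function supported in a displaceable set that the flow preserves, then it already dies when we add a constant \emph{depending only on that set}. So we can trade the summands $T\rho_j$ for constants, one at a time. In the end $T$ has disappeared, and one constant kills every class. This is incompatible with the hypothesis on the filling.

\begin{remark}
The ingredients are classical. Composing with a displacing map hides a Hamiltonian from the fixed points; this underlies the energy--capacity inequality \cite{HZ} and is often called Ostrover's trick \cite{Os}. It is used in \cite{EP}, Usher \cite{Us2} applies it to filtered Floer complexes, and \cite{Va1} contains a related twisting argument. The zero-energy argument of Lemma~\ref{l:same} appears, for instance, in \cite{Us1,Va2}. Our contribution is to run the trick over an arbitrary background flow preserving the displaced set, with a constant independent of that flow, so that it can be iterated. The passage from $C$ to its symplectization follows \cite{SUV}. The Liouville case uses the V-shaped Hamiltonians of \cite{CFO} and Ritter's nilpotency argument \cite[Theorem 13.3]{Ri}; this is the only place where a product is used.
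\end{remark}

We now state the results precisely. Section~\ref{s:app} records a by-product, and Section~\ref{s:proofs} contains the proofs.

\subsection{Symplectic cohomology with support}

Let $C$ be a closed manifold with a contact form $\alpha$, and let $\bar M$ be a strong symplectic filling of $(C,\alpha)$. Its completion is
\[
M=\bar M\cup\big([1,\infty)\times C\big),
\]
with symplectic form $\omega=d(r\alpha)$ on the end. A compact subset of $M$ is \emph{displaceable} if it is disjoint from its image under the time-one map of some compactly supported Hamiltonian.

For a compact set $K\subset M$, we write $SH^*_M(K)$ for the symplectic cohomology with support on $K$, and $SH^*_{<b}(K)$ for its version with actions truncated at $b\in\RR$. Both are recalled in Section~\ref{s:def}. The next notion goes back to \cite{Va1}; see also \cite{AD}.

\begin{definition}
A compact set $K\subset M$ is \emph{torsion} if there is $E>0$ such that the truncation map $SH^*_{<b}(K)\to SH^*_{<b-E}(K)$ is zero for every $b\in\RR$.
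\end{definition}

\begin{theorem}\label{t:torsion}
Let $\rho_1,\dots,\rho_k:M\to[0,\infty)$ be pairwise Poisson commuting smooth functions with compact displaceable supports, and suppose that $\rho:=\rho_1+\dots+\rho_k\leq 1$. Then $K=\{\rho=1\}$ is torsion, and $SH^*_M(K)=0$.
\end{theorem}

For exact fillings, torsion is related to Viterbo's symplectic cohomology $SH^*(M)$ by a variant of Ritter's theorem.

\begin{proposition}\label{p:liouville}
Let $\bar M$ be a Liouville domain. If $\{R\}\times C$ is contained in a torsion set for some $R>1$, then $SH^*(M)=0$.
\end{proposition}

\subsection{The contact big fiber theorem}

\begin{definition}
A smooth map $F=(F_1,\dots,F_N):C\to\RR^N$ is \emph{contact involutive, witnessed by $\alpha$}, if the functions $r,F_1,\dots,F_N$ pairwise Poisson commute on the symplectization $\big((0,\infty)\times C,\,d(r\alpha)\big)$.
\end{definition}

The next two statements contain Theorem 1.9 and Corollary 1.10 of \cite{SUV}.

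\begin{theorem}[Sun--Uljarevi\'c--Varolgunes]\label{t:main}
Let $\bar M$ be a strong symplectic filling of $(C,\alpha)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $SH^*_M(\{r_i\}\times C)\neq0$ for some sequence $r_i\to\infty$;
\item[(b)] $\bar M$ is a Liouville domain and $SH^*(M)\neq0$.
\end{enumerate}
Then every contact involutive map $F:C\to\RR^N$ witnessed by $\alpha$ has a fiber $F^{-1}(y)$ with the following property. For every contactomorphism $\phi$ that is contact isotopic to the identity, there is $p\in F^{-1}(y)$ such that
\[
\phi(p)\in F^{-1}(y)\qquad\text{and}\qquad(\phi^*\alpha)_p=\alpha_p .
\]
\end{theorem}

\begin{corollary}
On the ideal contact boundary of a finite type complete Liouville manifold $M$ with $SH^*(M)\neq0$, every contact involutive map has a fiber that no contact isotopy displaces.
\end{corollary}

\begin{proof}
Let $\alpha$ witness the map. After changing its sign where necessary, $\alpha$ is the restriction of the Liouville form to the boundary of a Liouville domain with completion $M$. Now use case (b).
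\end{proof}

The paper \cite{SUV} also contains a separate theorem on prequantization bundles, based on Floer theory without a filling and on a Gysin sequence. We do not treat that result here.

\section{Applications}\label{s:app}

The same argument gives the symplectic big fiber theorems of \cite{EP} and \cite[Corollary 1.6]{SUV}. For the first of these, note that Theorem~\ref{t:torsion} and its proof allow $C=\emptyset$, in which case $M$ is closed and all conditions at infinity are vacuous.

\begin{corollary}
Let $M$ be a closed symplectic manifold, or the completion of a Liouville domain with $SH^*(M)\neq0$. Then every proper involutive map $F:M\to\RR^N$ has a non-displaceable fiber.
\end{corollary}

\begin{proof}
Otherwise, by properness, each point of $\RR^N$ has a compact neighborhood with displaceable preimage. Pull back finitely many members of a subordinate partition of unity. This gives functions as in Theorem~\ref{t:torsion} for which $K$ contains any prescribed compact set. If $M$ is closed, we get $SH^*_M(M)=0$, whereas this group is the cohomology of $M$ with Novikov coefficients. In the Liouville case we contradict Proposition~\ref{p:liouville}.
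\end{proof}

\section{Proofs}\label{s:proofs}

We first list the standard facts about Floer complexes that we use; see \cite{HS,Sa,Se}. We then prove Theorem~\ref{t:torsion}, Theorem~\ref{t:main} and Proposition~\ref{p:liouville}, in this order.

\subsection{The definition of symplectic cohomology with support}\label{s:def}

Our conventions are those of \cite[Section 3.1]{SUV}. In particular, the ground ring is any commutative ring, assumed to contain $\QQ$ if Floer theory on $M$ requires virtual techniques. We put $S^1=\RR/\ZZ$ and $\omega(X_H,\cdot)=dH$, and we write $\varphi^t_H$ for the flow of $H$. An \emph{orbit} means a $1$-periodic orbit. It \emph{avoids} a set $Z\subset S^1\times M$ if its graph is disjoint from $Z$.

A Hamiltonian $H:S^1\times M\to\RR$ is \emph{admissible} if $H=mr+c(t)$ outside a compact set, where the \emph{slope} $m$ is non-zero and $|m|$ is not the period of a closed Reeb orbit. The excluded slopes form a set of measure zero. We call $H$ \emph{non-degenerate} if it is admissible and all its orbits are non-degenerate. A \emph{small perturbation} is a $C^\infty$-small function supported in a fixed large compact subset of $S^1\times M$.

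\begin{enumerate}
\item[(F0)] If $H$ is admissible, then $H+\eta$ is non-degenerate for a generic small perturbation $\eta$. If $\eta_i\to0$, then any sequence of orbits of $H+\eta_i$ has a subsequence converging smoothly to an orbit of $H$, by Arzel\`a--Ascoli.
\end{enumerate}

Let $H$ be non-degenerate. A contractible orbit $\gamma$ with a cap $v$ has action
\[
\cA_H(\gamma,v)=\int_{S^1}H(t,\gamma(t))\,dt+\int v^*\omega .
\]
In each degree, $CF^*(H)$ consists of the formal sums of capped orbits with finitely many terms below each action level. Recapping makes it a module over a Novikov ring $\Lambda$. The differential does not decrease action, so we have a subcomplex $CF^*_{\geq b}(H)$ and a quotient $CF^*_{<b}(H)$. We also denote these by $CF^*_I(H)$, with $I=[b,\infty)$ or $I=(-\infty,b)$, and their cohomology by $HF^*_I(H)$.

\begin{enumerate}
\item[(F1)] For non-degenerate $H\leq H'$, a monotone homotopy defines a $\Lambda$-linear continuation map $CF^*(H)\to CF^*(H')$. A continuation cylinder $u$ with input $x$ and output $y$ satisfies
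\begin{equation}\label{e:energy}
\cA_{H'}(y)-\cA_H(x)\geq\int|\partial_su|^2\,ds\,dt .
\end{equation}
The induced maps $HF^*_I(H)\to HF^*_I(H')$ are independent of choices and compatible with composition.
\item[(F2)] Adding a function $c(t)\geq0$ with integral $\bar c$ does not change the Floer equation, and it raises all actions by $\bar c$. Thus $HF^*_{<b}(H+c)=HF^*_{<b-\bar c}(H)$, and the continuation map from $HF^*_{<b}(H)$ to this group is the truncation map.
\end{enumerate}

For a compact set $K$, let $\cH(K)$ be the set of non-degenerate Hamiltonians that are negative on $S^1\times K$. Take any smooth $w:M\to[0,\infty)$ that vanishes exactly on $K$ and equals $r+1$ outside a compact set. If $H$ is admissible and negative on $S^1\times K$, then
\begin{equation}\label{e:cofinal}
H\leq mw-\tfrac1m\qquad\text{for all large }m.
\end{equation}
Indeed, $H$ is below a negative constant on a neighborhood of $K$, and $(H+1)/w$ is bounded outside that neighborhood. Hence $\cH(K)$ contains a cofinal sequence $H_1\leq H_2\leq\cdots$. Let $tel_{<b}$ be the mapping telescope of $CF^*_{<b}(H_1)\to CF^*_{<b}(H_2)\to\cdots$. By definition,
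\[
SH^*_{<b}(K)=H^*(tel_{<b})=\varinjlim_{H\in\cH(K)}HF^*_{<b}(H),
\qquad
SH^*_M(K)=H^*\Big(\varprojlim_{b\to\infty}tel_{<b}\Big).
\]
The truncation maps between the telescopes are surjective, so there is a Milnor exact sequence \cite[Theorem 3.5.8]{We}
\begin{equation}\label{e:milnor}
0\to{\varprojlim_b}^{1}\,SH^{*-1}_{<b}(K)\to SH^*_M(K)\to\varprojlim_b SH^*_{<b}(K)\to0 .
\end{equation}

\subsection{Proof of Theorem \ref{t:torsion}}

The first lemma says that raising a Hamiltonian away from the orbits has no effect.

\begin{lemma}\label{l:same}
Let $H\leq H'$ be non-degenerate. Suppose that every capped orbit of $H$ or of $H'$ with action in $I$ avoids $\supp(H'-H)$. Then the continuation map $HF^*_I(H)\to HF^*_I(H')$ is an isomorphism.
\end{lemma}

\begin{proof}
The two complexes have the same generators, with the same actions. Use a monotone homotopy along the segment from $H$ to $H'$. For the almost complex structure, use a small generic perturbation of an $s$-independent one.

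Near a generator $x$ the homotopy is independent of $s$, so the stationary cylinder over $x$ is a solution. Its linearized operator is a small perturbation of the translation invariant operator of a non-degenerate orbit, and is therefore invertible. By \eqref{e:energy}, every other solution with input $x$, including any broken or bubbled one, strictly raises the action. So the chain map has the form $S+\nu$, where $S$ is diagonal with entries $\pm1$ and $\nu$ strictly raises the action. There are finitely many orbits up to recapping, and the image of each capped orbit has finitely many terms below any level. Hence $\nu$ raises the action by at least some $\delta>0$. The series $\sum_{i\geq0}(-S\nu)^iS$ then converges and inverts $S+\nu$.
\end{proof}

The second lemma is the heart of the proof. What matters is that $e$ is chosen before $G$ and $f$.

\begin{lemma}\label{l:trade}
For every compact displaceable set $U\subset M$, there is a constant $e>0$ with the following property. Let $G$ be admissible with $\varphi_G^t(U)=U$ for all $t$, and let $f\geq0$ be a smooth function on $S^1\times M$ supported in $Z:=[0,\frac12]\times U$. Then there is a Hamiltonian $A$ such that
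\[
G\leq A\leq G+e,
\]
both $A$ and $A+f$ are non-degenerate, and $HF^*_{<b}(A)\to HF^*_{<b}(A+f)$ is an isomorphism for all $b$.
\end{lemma}

\begin{proof}
Let $D$ be a compactly supported Hamiltonian with $\varphi^1_D(U)\cap U=\emptyset$. After reparametrizing time, we may assume that $D_t=0$ for $t\in[0,\frac12]$ and for $t$ near $1$. Fix $e>2\max|D|$. Given $G$ and $f$, put
\[
B_t=G_t+D_t\circ(\varphi^t_G)^{-1}+e/2,\qquad t\in[0,1].
\]
This is an admissible Hamiltonian with flow $\varphi^t_G\circ\varphi^t_D$, and $B-G$ takes values in a compact subset of $(0,e)$.

We claim that all orbits of $B$ and of $B+f$ avoid $Z$. During the time interval $[0,\frac12]$, the trajectories of $G$ in the invariant set $M\setminus U$ are also trajectories of $B$ and of $B+f$. So during this interval both flows preserve $M\setminus U$, and hence $U$. A trajectory $\gamma$ of either flow whose graph meets $Z$ therefore has $\gamma(0)\in U$ and $\gamma(\frac12)\in U$. Since $f_t=0$ for $t\in[\frac12,1]$, we obtain
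\[
\gamma(1)=\varphi^1_G\circ\varphi^1_D\circ(\varphi^{1/2}_G)^{-1}\big(\gamma(\tfrac12)\big)\in\varphi^1_G\big(\varphi^1_D(U)\big)\subset\varphi_G^1(M\setminus U)=M\setminus U .
\]
Thus $\gamma(1)\neq\gamma(0)$, which proves the claim.

Let $A=B+\eta$ for a generic small perturbation $\eta$. Then $A$ is non-degenerate and $G\leq A\leq G+e$. Since $Z$ is compact, (F0) shows that all orbits of $A$ and of $A+f$ still avoid $Z$. These two Hamiltonians agree outside $Z$, so $A+f$ is non-degenerate too, and Lemma~\ref{l:same} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:torsion}]
Let $e_j$ be the constant that Lemma~\ref{l:trade} assigns to $U_j=\supp\rho_j$, and put $E=e_1+\dots+e_k$. Fix $b\in\RR$, $H\in\cH(K)$ and $x\in HF^*_{<b}(H)$. We will show that $x$ maps to zero in $SH^*_{<b-E}(K)$. Say that an admissible Hamiltonian $P\geq H$ \emph{kills} $x$ if $x$ maps to zero in $HF^*_{<b}(H')$ for every non-degenerate $H'\geq P$.

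Choose a smooth $\beta:S^1\to[0,\infty)$ supported in $[0,\frac12]$, with integral $1$. Choose $T>0$ so large that all terms of a cocycle representing $x$ have action at least $b-T$. By (F2), $H+T\beta$ kills $x$.

Let $\ell\geq0$ be a smooth function on $M$ that vanishes near $\supp\rho$ and equals $r$ outside a compact set. Then $w=1-\rho+\ell$ vanishes exactly on $K$ and commutes with every $\rho_j$. The Hamiltonian $H+T\beta(1-\rho)$ is negative on $S^1\times K$. So by \eqref{e:cofinal} there is an admissible $G=mw-\frac1m$, with $m>0$, such that
\[
G\geq H+T\beta(1-\rho)\geq H .
\]
Put $f_j=T\beta\rho_j$ and
\[
G_j=G+(e_1+\dots+e_j)+(f_{j+1}+\dots+f_k),\qquad j=0,\dots,k.
\]

We show by induction that every $G_j$ kills $x$. This holds for $j=0$, because $G_0=G+T\beta\rho\geq H+T\beta$. Suppose that $G_{j-1}$ kills $x$, and consider
\[
P=G_{j-1}-f_j=G_j-e_j\geq H .
\]
Each $P_t$ commutes with $\rho_j$, so the flow of $P$ preserves $U_j$. Apply Lemma~\ref{l:trade} to $P$ and $f_j$. It gives a non-degenerate $A$ with $P\leq A\leq G_j$ for which the second arrow in
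\[
HF^*_{<b}(H)\longrightarrow HF^*_{<b}(A)\longrightarrow HF^*_{<b}(A+f_j)
\]
is an isomorphism. The composition sends $x$ to zero, because $A+f_j\geq G_{j-1}$. Hence so does the first arrow. Since $A\leq G_j$, it follows that $G_j$ kills $x$.

In particular, $G_k=G+E$ kills $x$. As $G$ is negative on $K$, there is $H'\in\cH(K)$ with $H'\geq G$. Then $x$ maps to zero in $HF^*_{<b}(H'+E)=HF^*_{<b-E}(H')$, and hence in $SH^*_{<b-E}(K)$. So $K$ is torsion.

Finally, compute the outer terms of \eqref{e:milnor} along $b=E,2E,3E,\dots$. All maps in this tower are zero, so both terms vanish and $SH^*_M(K)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Suppose that no fiber has the stated property. Given $y\in F(C)$, choose a contact isotopy $\phi_t$, starting at the identity, such that the property fails for $F^{-1}(y)$ and $\phi_1$. Write $\phi_t^*\alpha=g_t\alpha$. The maps
\[
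\Phi_t(r,p)=\big(r/g_t(p),\,\phi_t(p)\big)
\]
preserve $r\alpha$, so they form a Hamiltonian isotopy of the symplectization. They commute with the dilations $(r,p)\mapsto(Rr,p)$. The failure of the property says exactly that $\Phi_1$ moves $\{1\}\times F^{-1}(y)$ off itself. By compactness, it does the same to
\[
Q=[1-\epsilon,1+\epsilon]\times F^{-1}(\overline V)
\]
for some $\epsilon\in(0,1)$ and some open ball $V$ around $y$.

Cover $F(C)$ by finitely many such balls $V_1,\dots,V_k$, with corresponding $\epsilon_j$, $Q_j$ and $\Phi^j_t$. Choose smooth functions $\theta_j\geq0$ on $\RR^N$, supported in $V_j$, whose sum is $1$ on $F(C)$. Choose a smooth $\kappa:(0,\infty)\to[0,1]$ with $\kappa^{-1}(1)=\{1\}$, supported in each of the intervals $[1-\epsilon_j,1+\epsilon_j]$. For $R>1$, set
\[
\rho_j(r,p)=\kappa(r/R)\,\theta_j(F(p)).
\]
These are functions of $r,F_1,\dots,F_N$, so they Poisson commute. Their sum is $\kappa(r/R)\leq1$, which equals $1$ exactly on $\{R\}\times C$.

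The support of $\rho_j$ lies in the $R$-dilate of $Q_j$, so $\Phi^j_1$ moves it off itself. Its track under $\Phi^j_t$ lies in the $R$-dilate of the fixed compact set $\bigcup_{t\in[0,1]}\Phi^j_t(Q_j)$. For all large $R$, these tracks are therefore contained in $(1,\infty)\times C\subset M$. Extend the $\rho_j$ by zero to $M$, and cut off the Hamiltonians generating the $\Phi^j_t$ outside neighborhoods of the tracks. We see that each $\supp\rho_j$ is displaceable in $M$.

By Theorem~\ref{t:torsion}, for all large $R$ the set $\{R\}\times C$ is torsion and $SH^*_M(\{R\}\times C)=0$. This contradicts (a). By Proposition~\ref{p:liouville}, it also contradicts (b). \qed

\subsection{Proof of Proposition \ref{p:liouville}}

Fix $\epsilon>0$ smaller than all Reeb periods. We use the following basic facts about the symplectic cohomology of a Liouville domain \cite{Vi,Se,CFO,Ri}.
\begin{itemize}
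\item Without the action filtration, continuation maps $HF^*(H)\to HF^*(H')$ are defined, and compatible with composition, whenever the slope of $H$ is at most that of $H'$. Their direct limit is $SH^*(M)$.
\item The continuation map from slope $-\epsilon$ to slope $\epsilon$ is the natural map $H^*_c(M;\Lambda)\to H^*(M;\Lambda)$.
\item The resulting map $\iota:H^*(M;\Lambda)\to SH^*(M)$ is a homomorphism of unital rings.\footnote{In particular, the unit comes from contractible orbits. So the vanishing of $SH^*(M)$ does not depend on whether non-contractible orbits are included.}
\end{itemize}

Let $K\supset\{R\}\times C$ be torsion with constant $E$, and pick $H_0\in\cH(K)$ of slope $\epsilon$. For non-degenerate $H\geq H_0$, let $1_H\in HF^*(H)$ be the image of $1\in H^*(M;\Lambda)=HF^*(H_0)$. The image of $1$ in $SH^*_{<0}(K)$ comes from $SH^*_{<E}(K)$, so it is zero. Hence there is $H_1\geq H_0$ in $\cH(K)$ such that
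\begin{equation}\label{e:unit}
1_H\ \text{maps to zero in}\ HF^*_{<0}(H)\ \text{for every non-degenerate}\ H\geq H_1 .
\end{equation}

Choose $\delta>0$ with $H_1\leq-2\delta$ near $\{R\}\times C$. Then choose an admissible function $h=h(r)\geq H_1+\delta$ that is constant near $\bar M$, equal to $-\delta$ near $r=R$, and convex on $[R,\infty)$. Let $h_-=h_-(r)$ be a smooth function that agrees with $h$ away from $\{r>R\}$, is concave on $[R,\infty)$, and is linear of slope $-\epsilon$ at infinity. Note that $h_-\leq-\delta\leq h$ on $\{r\geq R\}$.

All orbits of $h$ and of $h_-$ in $\{r\geq R\}$ have action at most $-\delta$. For $h$, the action at level $r$ is $h(r)-rh'(r)$, which equals $-\delta$ at $R$ and is non-increasing on $[R,\infty)$ by convexity. For $h_-$, we have $|h_-'|\leq\epsilon$ on $[R,\infty)$, so the orbits there are constant and their action is a value of $h_-$.

Add the same generic small perturbation to $h_-$ and $h$. We obtain non-degenerate Hamiltonians $H_-\leq H$ with $H\geq H_1$, whose difference is supported in $\{r\geq R\}$. By (F0), any orbit of $H_-$ or $H$ that meets $\{r\geq R\}$ has negative action. So Lemma~\ref{l:same} shows that
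\[
HF^*_{\geq0}(H_-)\longrightarrow HF^*_{\geq0}(H)
\]
is an isomorphism. By \eqref{e:unit} and the exact sequence $HF^*_{\geq0}(H)\to HF^*(H)\to HF^*_{<0}(H)$, the class $1_H$ lifts to $HF^*_{\geq0}(H)$. It therefore lies in the image of $HF^*(H_-)\to HF^*(H)$.

This last map factors through $HF^*(H_0)$, and $H_-$ has slope $-\epsilon$. Thus the unit of $SH^*(M)$ equals $\iota(a)$ for some class $a$ in the image of $H^*_c(M;\Lambda)\to H^*(M;\Lambda)$. Since $M$ has no compact component, $a$ is a $\Lambda$-linear combination of cohomology classes of positive degree. So $a^n=0$ for $n>\dim M$, and
\[
1=\iota(a)^n=\iota(a^n)=0
\]
in $SH^*(M)$. Hence $SH^*(M)=0$. \qed

\end{document}
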